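\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\1{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}[thm]{Remark}

\begin{document}
\title{A sharp recurrence threshold for the existence of Fisher-KPP spreading speeds in multidimensional media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which deterministic media give a well defined spreading speed to the solutions of the Fisher-KPP equation
$$\partial_t u=\Delta u+f(x,u),\qquad x\in\R^N,$$
with compactly supported initial data. Unique ergodicity of the medium is known to be enough when $N=1$. We show that it is not enough when $N\ge2$, and we give a criterion of a different nature. Suppose that every patch of radius $r$ is matched, within a distance $O(r(\ln r)^\alpha)$ of every point, by a patch which is at least as favourable. This forces the existence of a convex spreading set if and only if $\alpha\le\alpha_N$, where $\alpha_1=1$, $\alpha_2=2/3$ and $\alpha_N=1/2$ for all $N\ge3$. No ergodicity is needed: for $N\ge 2$, the criterion covers media without a uniform mean value.
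\end{abstract}

\section{Introduction}

\subsection{Hypotheses}

Let $N\ge1$. This paper is about the equation
\begin{equation}\label{eq:RD}
\partial_t u=\Delta u+f(x,u),\qquad t>0,\ x\in\R^N .
\end{equation}
The function $f$ is Lipschitz-continuous on $\R^N\times[0,1]$, and $f(x,s)/s$ converges to a limit $\mu(x)$ as $s\to0^+$, uniformly in $x$. We impose the KPP conditions
$$f(x,0)=f(x,1)=0,\qquad \inf_{\R^N}f(\cdot,s)>0,\qquad f(x,s)\le\mu(x)s\qquad(0<s<1).$$
Thus $\mu$ is uniformly continuous and $0<\mu_-:=\inf\mu\le\mu_+:=\sup\mu<\infty$. The model case is $f=\mu(x)u(1-u)$. The initial datum $u_0\not\equiv0$ is continuous and compactly supported, with values in $[0,1]$.

We write $B(x,r)$ for closed balls. For $\e\ge0$ and $r>0$, the {\em recurrence function} $R_\e(r)\in[0,\infty]$ is the infimum of the numbers $R$ such that
\begin{equation}\label{eq:rec}
\forall x,y\in\R^N,\ \exists z\in B(y,R),\quad \mu(z+\cdot)\ge\mu(x+\cdot)-\e\ \hbox{ in }B(0,r).
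\end{equation}
If we require $\mu(z+\cdot)=\mu(x+\cdot)$ in $B(0,r)$ instead, we obtain the {\em repetitivity function} of the theory of quasicrystals \cite{LP}, which we denote by $R^=(r)$. Clearly $R_\e\le R_0\le R^=$.

The medium is {\em uniquely ergodic} if its hull, the closure of the translates of $\mu$ for locally uniform convergence, carries exactly one translation invariant probability measure.

\subsection{Spreading speeds and previous results}

The {\em minimal and maximal spreading speeds} in the direction of a unit vector $e$ are
\begin{eqnarray*}
w_*(e)&=&\sup\big\{c\ge0\ :\ \textstyle\inf_{0\le s\le ct}u(t,se)\to1\hbox{ as }t\to\infty\big\},\\
w^*(e)&=&\inf\big\{c\ge0\ :\ \textstyle\sup_{s\ge ct}u(t,se)\to0\hbox{ as }t\to\infty\big\}.
\end{eqnarray*}
One can bound $f$ from below by a $\mathcal C^1$ function $g(u)$ which is positive on $(0,1)$, with $g(0)=g(1)=0$ and $g'(0)$ as close to $\mu_-$ as desired. The results of Aronson and Weinberger \cite{AW} then give $2\sqrt{\mu_-}\le w_*(e)\le w^*(e)\le2\sqrt{\mu_+}$. They also give $c_0>0$ such that, for each $\kappa>0$,
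\begin{equation}\label{eq:hair}
u(t_0,\cdot)\ge\kappa\hbox{ in }B(x_0,1)\quad\Longrightarrow\quad\inf_{B(x_0,c_0t)}u(t_0+t,\cdot)\to1\ \hbox{ as }t\to\infty,
\end{equation}
uniformly in $(t_0,x_0)$. Our question is which media satisfy $w_*=w^*$.

For periodic media, this equality and a formula for the speed are due to Freidlin and G\"artner \cite{GF}. Other proofs and extensions are in \cite{BHN,Rossi,Weinberger}. In random stationary ergodic media, the speed exists almost surely \cite{GF,LS,Zlatos}. Such a statement says nothing about a given medium.

The equality can fail. Garnier, Giletti and Nadin \cite{GGN} proved that $w_*<w^*$ on the line when $\mu$ stays close to its maximum and to its minimum on intervals of rapidly growing lengths. For their media, $R_\e\equiv\infty$ if $\e$ is small.

The closest work is that of Berestycki and Nadin \cite{BN1,BN2}, who bound $w_*$ and $w^*$ in general media by means of two generalized principal eigenvalues. They prove that the bounds coincide for almost periodic coefficients in any dimension, and for uniquely ergodic coefficients in dimension one. As far as we know, the uniquely ergodic case has remained open for $N\ge2$, and no optimal recurrence condition for $w_*=w^*$ has been found.

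Recurrence conditions have been studied for spatial averages. Lagarias and Pleasants \cite{LP} showed that a Delone set with repetitivity $O(r)$ is uniquely ergodic, and that this can fail with repetitivity $O(r(\ln r)^{2/N}(\ln\ln\ln r)^{4/N})$. The logarithmic exponent tolerated by averages thus tends to $0$ as $N\to\infty$. We will see that the one tolerated by spreading speeds does not.

\section{Statement of the results}

The critical exponent is
$$\alpha_N:=\max\Big(\frac12,\frac2{N+1}\Big),\quad\hbox{that is,}\quad\alpha_1=1,\quad\alpha_2=\frac23,\quad\alpha_N=\frac12\ \hbox{ for }N\ge3 .$$
Here is a rough explanation. Suppose that fast patches of size $r$ can be found within a distance $Kr$ of every point. A path of length $L$ can visit one of them at an extra length of order $K^2r^2/L$, and it gains a time of order $r$. The detour pays once $L$ is of order $K^2r$, so this scale improves the speed by about $K^{-2}$. When $K=\sqrt{\ln r}$, these improvements are not summable over the scales, and no slow region can survive. In dimensions $1$ and $2$ there is less transverse room, and the improvement is larger.

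\subsection{Rapidly recurrent media}

Let $U_t$ be the semigroup generated by $\Delta+\mu$, and let $X$ be the Brownian motion with generator $\Delta$ started at $0$. For $p\in\R^N$, set $e_p(x)=e^{-p\cdot x}$ and
\begin{equation}\label{eq:FK}
M_t(p):=\sup_{x}\frac{U_te_p(x)}{e_p(x)}=\sup_x\,\mathbb E\exp\Big(\int_0^t\mu(x+X_s)\,ds-p\cdot X_t\Big).
\end{equation}
This quantity is submultiplicative in $t$ and log-convex in $p$. Therefore
$$H(p):=\lim_{t\to\infty}\frac{\ln M_t(p)}t=\inf_{t>0}\frac{\ln M_t(p)}t$$
is a convex function, with $|p|^2+\mu_-\le H(p)\le|p|^2+\mu_+$. For periodic $\mu$, it is the periodic principal eigenvalue of $\Delta-2p\cdot\nabla+|p|^2+\mu$. The set
$$\W:=\{v\in\R^N\ :\ p\cdot v\le H(p)\hbox{ for all }p\in\R^N\}$$
is compact and convex, and it contains $0$ in its interior.

\begin{thm}\label{th:exact}
Assume that, for every $\e>0$,
\begin{equation}\label{eq:hyp}
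R_\e(r)=O\big(r(\ln r)^{\alpha_N}\big)\quad\hbox{as }r\to\infty .
\end{equation}
Then, as $t\to\infty$, $u(t,tv)\to1$ locally uniformly for $v$ in the interior of $\W$, and $u(t,tv)\to0$ uniformly for $v$ in any closed set disjoint from $\W$. In particular, for every unit vector $e$,
$$w_*(e)=w^*(e)=\inf_{p\cdot e>0}\frac{H(p)}{p\cdot e}.$$
\end{thm}

The constant in (\ref{eq:hyp}) may depend on $\e$ in an arbitrary way. The proof uses no ergodic theorem. It rests on a property of Lipschitz functions at large scales, Proposition~\ref{prop:lip} below.

\subsection{Slowly recurrent media}

In the next two theorems $f=\mu(x)u(1-u)$, where $\mu$ is smooth with bounded derivatives. The first one settles the uniquely ergodic case in the negative.

\begin{thm}\label{th:ue}
Let $N\ge2$, $\alpha>1$ and $\eta>0$. There is a uniquely ergodic medium $\mu$, with $1\le\mu\le2$ and $R^=(r)=O(r(\ln r)^\alpha)$, such that for every initial datum
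$$w_*(e_1)\le2+\eta\qquad\hbox{and}\qquad w^*(e_1)\ge2\sqrt2-\eta .$$
\end{thm}

The two speeds are thus almost as far apart as the bounds $1\le\mu\le2$ allow. The second theorem shows that $\alpha_N$ is optimal in every dimension.

\begin{thm}\label{th:sharp}
Let $N\ge1$ and $\alpha>\alpha_N$. There is a medium $\mu$, with $1\le\mu\le2$ and $R_0(r)=O(r(\ln r)^\alpha)$, such that $w_*(e_1)<w^*(e_1)$ for every initial datum.
\end{thm}

\begin{rmq}
Optimality refers to the one-sided condition (\ref{eq:rec}). For the more restrictive function $R^=$ and $N\ge2$, Theorems \ref{th:exact} and \ref{th:ue} place the critical exponent in $[\alpha_N,1]$. We do not determine its value.
\end{rmq}

\subsection{Examples}

\noindent{\bf Example 1: almost periodic media.} Here $R_\e$ is bounded for each $\e>0$. Theorem \ref{th:exact} recovers the existence of the spreading set of (\ref{eq:RD}) proved in \cite{BN2}.

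\medskip

\noindent{\bf Example 2: repetitive point sets.} Let $\mu(x)=1+\sum_{\xi\in Y}b(x-\xi)$, where $b\ge0$ is smooth and compactly supported and $Y$ is a Delone set. Theorem \ref{th:exact} applies as soon as the repetitivity of $Y$ is $O(r\sqrt{\ln r})$. For $N\ge5$, this includes the sets without uniform patch frequencies constructed in \cite{LP}.

\medskip

\noindent{\bf Example 3: sparse favourable balls.} Let $N\ge2$ and let $A$ be large. Let $E$ be the union, over $k\ge1$, of the balls of radius $2^k$ centred on $Ak^{\alpha_N}2^k(\Z+\frac12)^N$. Set $\mu(x)=\max(1,2-{\rm dist}(x,E))$. Then (\ref{eq:hyp}) holds and $H(p)=|p|^2+2$, so the speed is $2\sqrt2$ in all directions, as if $\mu\equiv2$. However $N\alpha_N>1$, so the set $\{\mu>1\}$ fills only a proportion $O(A^{-N})$ of each ball centred at the origin. In particular, $\mu$ has no uniform mean value.

\bigskip

\noindent{\bf Organization of the paper:} Section \ref{sec:lip} contains the result on Lipschitz functions, from which Theorem \ref{th:exact} is deduced in Section \ref{sec:exact}. Theorems \ref{th:ue} and \ref{th:sharp} are proved in Sections \ref{sec:ue} and \ref{sec:sharp}.

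\section{A property of Lipschitz functions}\label{sec:lip}

\begin{prop}\label{prop:lip}
Let $\mathcal F$ be a nonempty family of functions on $\R^N$ with a common Lipschitz constant. Let $Q\subset\R^N$ be compact and convex, possibly empty. Assume that for each $p\notin Q$ there are $\delta,C_0,r_0>0$ with the following property: for all $\psi\in\mathcal F$ and $r\ge r_0$, every ball of radius $C_0r(\ln r)^{\alpha_N}$ contains a point $z$ such that
\begin{equation}\label{eq:osc}
\osc_{x\in B(z,r)}\big(\psi(x)-p\cdot x\big)\ge\delta r .
\end{equation}
Then $Q\neq\emptyset$ and, for every $v\in\R^N$,
$$\psi(x+Lv)-\psi(x)\le L\max_{p\in Q}p\cdot v+o(L)\quad\hbox{as }L\to\infty,$$
uniformly in $\psi\in\mathcal F$ and $x\in\R^N$.
\end{prop}

We use the classical fact that a Lipschitz function is almost affine near a segment on which its slope is almost maximal, see Fitzpatrick \cite{Fitz}. For $N\le2$, it is combined with a counting argument.

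\medskip

\noindent{\bf Proof.} 1. {\em Normalization.} The function
$$\omega(z):=\sup\{\psi(x+z)-\psi(x)\ :\ \psi\in\mathcal F,\ x\in\R^N\}$$
is subadditive and Lipschitz. Hence $\omega(Lz)/L$ converges locally uniformly, as $L\to\infty$, to a sublinear function $h(z)$. This is the support function of a nonempty compact convex set $P$, and we must show that $P\subset Q$.

Suppose not. There are a unit vector $\nu$ and a number $\tau<\max_{\xi\in P}\xi\cdot\nu$ such that $Q\subset\{\xi\cdot\nu\le\tau\}$. For large $T$, a point $p$ of $P$ farthest from $-T\nu$ satisfies $p\cdot\nu>\tau$, so $p\notin Q$. Moreover, $p$ is the only point of $P$ farthest from $a:=p-2(p+T\nu)$. Replace each $\psi$ by $(\psi-a\cdot x)/|p-a|$, and change $p$ and $\delta$ accordingly. We may then assume that $P\subset B(0,1)$, that $P$ meets the unit sphere only at $p$, and that the hypothesis (\ref{eq:osc}) holds for this $p$. On the unit sphere $h\le1$, with equality only at $p$. The function
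$$\Lambda(r):=\sup_{|z|\ge r}\omega(z)/|z|$$
is nonincreasing and tends to $1$.

Fix $0<\eta<\min(1,\delta)/10$, and write $K=C_0(\ln r)^{\alpha_N}$. We claim that there is $c>0$ such that, for all large $r$,
\begin{equation}\label{eq:drop}
\Lambda(\eta^{-2}K^2r)\le\Lambda(r)-\e,\qquad\hbox{where }\e:=cK^{-1/\alpha_N}.
\end{equation}

\noindent2. {\em A segment of almost maximal slope.} Suppose that (\ref{eq:drop}) fails for some large $r$, and put $\Lambda=\Lambda(r)\le2$. Some $\psi\in\mathcal F$ has mean slope greater than $\Lambda-\e$ on a segment of length at least $\eta^{-2}K^2r$. Cutting it into equal parts, we may assume that its length is $Lr$, with
$$\eta^{-2}K^2\le L\le2\eta^{-2}K^2 .$$
Its direction $e$ satisfies $h(e)\ge1-o(1)$ as $r\to\infty$. So $|\Lambda e-p|\le\delta/4$ if $r$ is large. Let $x_0$ be its initial point, and define
$$g(z):=\Lambda\,e\cdot z-\frac{\psi(x_0+rz)-\psi(x_0)}r .$$
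Then $g(0)=0$ and $g(Le)\le\e L$. Call a point $z$ {\em rough} if $\osc_{B(z,1)}g\ge\delta/2$. By (\ref{eq:osc}), every ball of radius $K$ contains a rough point.

Write $z=se+y$ with $y\perp e$. By the definition of $\Lambda$, if $s'-s\ge1$ then
\begin{equation}\label{eq:parab}
g(z')-g(z)\ge\Lambda\big(s'-s-|z'-z|\big)\ge-\frac{|y'-y|^2}{s'-s}.
\end{equation}
Comparing with the two ends $0$ and $Le$, we get
\begin{equation}\label{eq:cyl}
-16\eta^2\le g\le\e L+16\eta^2\quad\hbox{in }\mathcal C:=\{L/4\le s\le3L/4,\ |y|\le2K\}.
\end{equation}
For each integer $0\le i\le K$, choose a rough point $z_i=s_ie+y_i$ within distance $K$ of $(L/3+4Ki)e$. The balls $B(z_i,1)$ lie in $\mathcal C$, and $s_{i+1}-s_i\ge2K$.

\medskip

\noindent3. {\em The case $N\ge3$.} Here $\e L\le2c\eta^{-2}$. If $2c\le\eta^3$, then (\ref{eq:cyl}) gives $\osc_{\mathcal C}g\le\eta+32\eta^2<\delta/2$. This is impossible since $z_0$ is rough.

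\medskip

\noindent4. {\em The case $N\le2$.} Here $\e L\le2c\eta^{-2}K^{(3-N)/2}$. The pairs $(g(z_i),y_i)$ lie in a box of size $(\e L+1)\times(2K)^{N-1}$. Cover this box by cells of size $\eta\times(\eta\sqrt K)^{N-1}$. The number of cells needed is at most
$$C_\eta\big(cK^{(3-N)/2}+1\big)K^{(N-1)/2}=C_\eta\big(cK+K^{(N-1)/2}\big),$$
where $C_\eta$ depends only on $\eta$. This is less than $K/2$ if $c\le 1/(4C_\eta)$ and $r$ is large. As there are more than $K$ indices, three of them, $i<j<l$, fall in the same cell. Each $z=se+y\in B(z_j,1)$ satisfies $|y-y_i|,|y-y_l|\le2\eta\sqrt K$ and $s_i+K\le s\le s_l-K$. By (\ref{eq:parab}),
$$g(z_i)-4\eta^2\le g(z)\le g(z_l)+4\eta^2 .$$
Thus $\osc_{B(z_j,1)}g\le\eta+8\eta^2<\delta/2$, although $z_j$ is rough. This proves (\ref{eq:drop}).

\medskip

\noindent5. {\em Summation over the scales.} By (\ref{eq:drop}), there is $c'>0$ such that $\Lambda(r(\ln r)^3)\le\Lambda(r)-c'/\ln r$ for large $r$. Let $l_0$ be large and $l_{n+1}=l_n+3\ln l_n$. Applying the inequality at $r=e^{l_n}$ and using $\Lambda\ge1$, we find $\sum1/l_n<\infty$. But
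$$\sum_n\frac1{l_n}\ge\sum_n\int_{l_n}^{l_{n+1}}\frac{dl}{3\,l\ln l}=\infty .$$
This contradiction shows that $P\subset Q$. \hfill$\Box$

\section{The rapidly recurrent case}\label{sec:exact}

We assume (\ref{eq:hyp}) in this section, and we write $q_x(t,\cdot):=U_t\1_{B(x,1)}$.

\subsection{Upper bound on the spreading set}

For all $p\in\R^N$ and $\e>0$, the definition of $H$ gives a constant $C$ such that
\begin{equation}\label{eq:up}
q_x(t,y)\le Ce^{(H(p)+\e)t-p\cdot(y-x)}\quad\hbox{for all }t>0\hbox{ and }x,y\in\R^N .
\end{equation}
In the same way, $u(t,tv)\le U_tu_0(tv)\le Ce^{(H(p)+\e-p\cdot v)t}$.

Let $F$ be a closed set disjoint from $\W$. There are $\e>0$ and finitely many vectors $p$ such that each $v\in F$ satisfies $p\cdot v\ge H(p)+2\e$ for one of them. Indeed, the vectors $\pm e_i$ take care of large $v$, and the remaining part of $F$ is compact. Hence $u(t,tv)\to0$ uniformly on $F$.

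\subsection{Decay of the Green function}

Let $\lambda_0\ge\mu_-$ be the top of the spectrum of $\Delta+\mu$ in $L^2(\R^N)$. Since $U_1$ is bounded from $L^2$ to $L^\infty$, we have $q_x(t,\cdot)\le Ce^{\lambda_0t}$. For $\lambda>\lambda_0$, the function
$$G_{\lambda,x}:=\int_0^\infty e^{-\lambda t}q_x(t,\cdot)\,dt$$
is therefore bounded and positive. It solves $(\lambda-\Delta-\mu)G_{\lambda,x}=\1_{B(x,1)}$.

\begin{lem}\label{lem:green}
For $\lambda>\lambda_0$, the set $Q_\lambda:=\{H\le\lambda\}$ is not empty. Fix $v\in\R^N$ and let $m(\lambda):=\max_{p\in Q_\lambda}p\cdot v$. Then $m$ is concave on $(\lambda_0,\infty)$ and
$$\frac1L\ln G_{\lambda,x}(x+Lv)\to-m(\lambda)\quad\hbox{as }L\to\infty,\hbox{ uniformly in }x .$$
\end{lem}

\noindent{\bf Proof.} We apply Proposition \ref{prop:lip} to $\mathcal F=\{-\ln G_{\lambda,x}:x\in\R^N\}$ and $Q=Q_\lambda$. Write $G=G_{\lambda,x}=e^{-\psi}$. By comparison with the heat equation, $G$ is bounded from below in $B(x,1)$ by a positive constant independent of $x$. Hence $|\Delta G|\le CG$ in $\R^N$. Harnack's inequality and interior gradient estimates show that the functions of $\mathcal F$ have a common Lipschitz constant.

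Let $p\notin Q_\lambda$ and $3\e:=H(p)-\lambda$. For $t\ge1$, choose $x_t$ at which the expectation in (\ref{eq:FK}) is at least $\frac12e^{tH(p)}$. Let $A_t$ be the event $\{\sup_{s\le t}|X_s|\le Vt\}$. By the Cauchy-Schwarz inequality, its complement contributes to this expectation at most
$$e^{(\mu_++2|p|^2)t}\big(2Ne^{-V^2t/(4N)}\big)^{1/2}.$$
Fix $V$ so that this is at most $1/4$ for all $t\ge1$, and put $r=Vt$. Every ball of radius $R_\e(r)+1$ contains a point $z$ such that $\mu(z+\cdot)\ge\mu(x_t+\cdot)-\e$ in $B(0,r)$. The definition of $G$ gives $U_tG\le e^{\lambda t}G$. Therefore
\begin{eqnarray*}
e^{\lambda t}G(z)&\ge&\mathbb E\Big[\1_{A_t}\,e^{\int_0^t\mu(z+X_s)ds}\,G(z+X_t)\Big]\\
&\ge&\frac14\,e^{(H(p)-\e)t}\,G(z)\exp\Big(-\osc_{\xi\in B(z,r)}\big(\psi(\xi)-p\cdot\xi\big)\Big).
\end{eqnarray*}
The oscillation is thus at least $2\e t-\ln4$, which exceeds $\e r/V$ for large $r$. In view of (\ref{eq:hyp}), Proposition \ref{prop:lip} applies. It gives $Q_\lambda\ne\emptyset$ and $\ln G_{\lambda,x}(x+Lv)\ge-Lm(\lambda)-o(L)$, uniformly in $x$.

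As $H$ is convex, $m$ is concave, hence continuous, on $(\lambda_0,\infty)$. For $\lambda_0<\lambda'<\lambda$, inequality (\ref{eq:up}) with a maximizing $p\in Q_{\lambda'}$ gives $G_{\lambda,x}(x+Lv)\le Ce^{-Lm(\lambda')}$. Letting $\lambda'\to\lambda$ ends the proof. \hfill$\Box$

\subsection{Lower bound on the spreading set}

Define $H^*(v):=\sup_p(p\cdot v-H(p))$, so that $\W=\{H^*\le0\}$, and
$$a(t,z):=\inf_{x\in\R^N}\ \inf_{B(x+z,1)}q_x(t,\cdot).$$
The semigroup property gives
\begin{equation}\label{eq:super}
a(t+t',z+z')\ge a(t,z)\,a(t',z').
\end{equation}
We pass from $G$ to $a$ by a standard large deviation argument, used for random potentials in \cite{Sznitman}.

\begin{lem}\label{lem:heat}
For every $v\ne0$, one has $\liminf_{L\to\infty}L^{-1}\ln a(L,Lv)\ge-H^*(v)$.
\end{lem}

\noindent{\bf Proof.} 1. We first show that
\begin{equation}\label{eq:wait}
\liminf_{t\to\infty}t^{-1}\ln a(t,0)\ge\lambda_0 .
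\end{equation}
Given $\e>0$, choose a ball, of radius $r$ say, in which the largest Dirichlet eigenvalue of $\Delta+\mu$ exceeds $\lambda_0-\e$. Extend its positive eigenfunction by $0$. By (\ref{eq:rec}), for every $x$ some translate $\varphi$ of this function, centred within distance $R_\e(r)+1$ of $x$, satisfies $U_t\varphi\ge e^{(\lambda_0-2\e)t}\varphi$. Comparison with the heat equation gives $U_1\1_{B(x,1)}\ge c\varphi$ and $U_1\varphi\ge c\1_{B(x,1)}$, with $c>0$ independent of $x$. This proves (\ref{eq:wait}).

\medskip

\noindent2. For $\tau>0$, let $\ell(\tau):=\liminf_{L\to\infty}L^{-1}\ln a(\tau L,Lv)$. This number lies between $-|v|^2/(4\tau)$ and $\mu_+\tau$. By (\ref{eq:super}), $\ell$ is concave. So there is $\lambda_1$ such that
\begin{equation}\label{eq:tangent}
\ell(\tau)\le\ell(1)+\lambda_1(\tau-1)\quad\hbox{for all }\tau>0 .
\end{equation}
By (\ref{eq:super}) and (\ref{eq:wait}), $\ell(2)\ge\ell(1)+\lambda_0$. Hence $\lambda_1\ge\lambda_0$.

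\medskip

\noindent3. Let $\lambda>\lambda_1$ be a point at which $m$ is differentiable, and let $\tau=m'(\lambda)$. Since $m$ is concave and tends to $+\infty$, we have $\tau>0$. Fix $\eta\in(0,\tau)$. In the integral defining $G_{\lambda,x}(x+Lv)$, the ranges $t\le(\tau-\eta)L$ and $t\ge(\tau+\eta)L$ contribute at most
$$e^{\sigma(\tau-\eta)L}G_{\lambda+\sigma,x}(x+Lv)\quad\hbox{and}\quad e^{-\sigma(\tau+\eta)L}G_{\lambda-\sigma,x}(x+Lv),$$
for any $\sigma\in(0,\lambda-\lambda_0)$. If $\sigma$ is small, Lemma \ref{lem:green} shows that both are exponentially smaller than the whole integral. So, for large $L$ and every $x$, there is $t$ with $|t-\tau L|\le\eta L$ and
$$q_x(t,x+Lv)\ge\exp\big(L[\lambda(\tau-\eta)-m(\lambda)-o(1)]\big),$$
where $o(1)$ is uniform in $x$. By the parabolic Harnack inequality, a bound of the same form holds in $B(x+Lv,1)$ at time $t+1$. By (\ref{eq:wait}), $a(s,0)\ge1$ for large $s$, so the bound still holds at time $(\tau+2\eta)L$. Thus $\ell(\tau+2\eta)\ge\lambda(\tau-\eta)-m(\lambda)$.

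We insert this in (\ref{eq:tangent}) and let $\eta\to0$. Since $m(\lambda)\le\lambda+H^*(v)$, we obtain
$$\ell(1)\ge\lambda_1+(\lambda-\lambda_1)\tau-m(\lambda)\ge\lambda_1-\lambda-H^*(v).$$
Finally, $\lambda$ can be taken arbitrarily close to $\lambda_1$. \hfill$\Box$

\bigskip

\noindent{\bf End of the proof of Theorem \ref{th:exact}.} It is enough to show that each interior point $v$ of $\W$ has a neighbourhood on which $u(t,t\,\cdot)\to1$ uniformly. For $v=0$, this follows from (\ref{eq:hair}).

For $v\ne0$, choose $\theta\in(0,1)$ with $v/\theta^2\in\W$, and put $v'=v/\theta$. By convexity, $H^*(v')\le(1-\theta)H^*(0)\le-(1-\theta)\mu_-<0$. Lemma \ref{lem:heat} gives $T>0$ such that $a(T,Tv')\ge3$. Take $\kappa>0$ so small that $u(1,\cdot)\ge\kappa$ in $B(0,1)$, that $\kappa e^{\mu_+T}<1$, and that
$$f(y,s)\ge(\mu(y)-1/T)s\quad\hbox{for all }y\in\R^N\hbox{ and }0\le s\le\kappa e^{\mu_+T}.$$
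For every $x$, the function $\kappa e^{-t/T}q_x$ is then a subsolution of (\ref{eq:RD}) for $0<t\le T$. At time $T$, it is at least $\kappa$ in $B(x+Tv',1)$. By induction,
$$u(1+nT,\cdot)\ge\kappa\ \hbox{ in }B(nTv',1)\quad\hbox{for all integers }n\ge0 .$$
Take $n=\lfloor\theta t/T\rfloor$. Then $|nTv'-tv|\le T|v'|$ and $t-(1+nT)\ge(1-\theta)t-1$. By (\ref{eq:hair}), $u(t,\cdot)\to1$ uniformly in $B(tv,c_0(1-\theta)t/2)$. \hfill$\Box$

\section{The uniquely ergodic case}\label{sec:ue}

\subsection{Bounds on the minimal and maximal speeds}

Both counterexamples use the following lemma. Its second part adapts to tubes the argument given for long intervals in \cite[Section 3.1]{GGN}. Let $\nu_N$ be the first Dirichlet eigenvalue of $-\Delta$ in the unit ball.

\begin{lem}\label{lem:two}
\begin{enumerate}
\item Let $\Psi\in\mathcal C^2(\R^N)$ be Lipschitz, with $|\nabla\Psi|^2-\Delta\Psi+\mu\le\lambda$ in $\R^N$. If $\limsup_{s\to\infty}\Psi(se_1)/s\ge\gamma>0$, then $w_*(e_1)\le\lambda/\gamma$.
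\item Let $a_n\to\infty$ and $b_n/a_n\to\infty$. If $\mu\ge\bar\mu>\nu_N/\rho^2$ within distance $\rho$ of the segments $[a_n,b_n]e_1$ for large $n$, then $w^*(e_1)\ge2\sqrt{\bar\mu-\nu_N/\rho^2}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} 1. The function $e^{\lambda t-\Psi}$ is a supersolution of the linearized equation, so $u\le Ce^{\lambda t-\Psi}$. For $c>\lambda/\gamma$, this gives $\liminf_{s\to\infty}u(s/c,se_1)=0$.

2. Let $c>0$ satisfy $c^2/4+\nu_N/\rho^2<\bar\mu$. Let $\varphi$ be the first Dirichlet eigenfunction of $B(0,\rho)$, extended by $0$, and let $V(\xi)=e^{-c\xi_1/2}\varphi(\xi)$. Set $t_n=4a_n/c_0$ and $t_n'=t_n+(b_n-a_n)/c$. The function
$$\underline u(t,x):=\kappa V\big(x-(a_n+c(t-t_n))e_1\big)$$
satisfies $\partial_t\underline u-\Delta\underline u=(c^2/4+\nu_N/\rho^2)\underline u$ where it is positive. Fix $\kappa>0$ small, independent of $n$. For large $n$, $\underline u$ is a subsolution of (\ref{eq:RD}) on $[t_n,t_n']$, and it lies below $u$ at time $t_n$ by (\ref{eq:hair}). Thus $u(t_n',b_ne_1)\ge\kappa V(0)$. Since $b_n/t_n'\to c$, we get $w^*(e_1)\ge c$. \hfill$\Box$

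\subsection{Proof of Theorem \ref{th:ue}}

We arrange thin favourable tubes along the first axis in the manner of Oxtoby's non-uniquely ergodic sequence \cite{Oxtoby}. The long tubes are invisible to volume averages, but not to the front. Hierarchies of fast segments are also a known tool in first-passage percolation \cite{HM}.

\medskip

\noindent1. {\em The medium.} Let $A,\rho\ge1$ be large constants. For $k\ge1$, let $P_k$ be the least power of $4$ which is at least $Ak^\alpha4^k$, and let $L_k=4^k/3$. Let $s_k$ be the sum of the $P_j$ over those $j\in\{1,2,4,8,\dots\}$ with $j<k$. Then $P_{k+1}\ge4P_k$, and both $s_k$ and $L_k$ are at most $P_k/3$. The {\em segments of level $k$} are
$$z+[0,L_k]e_1,\qquad z\in Z_k:=s_ke_1+P_k\Z^N .$$
Note that $Z_{k+1}\subset Z_k$. The segments of level $k$ avoid the slab $\{-P_k/3<x_1<s_k\}$, so the family of all segments is locally finite. Let $E$ be its union.

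Let $\chi$ be the indicator function of the $3/2$-neighbourhood of $E$, convolved with a mollifier supported in $B(0,1/2)$. We define $\mu(x):=1+\chi(x/\rho)$. Thus $\mu=2$ within distance $\rho$ of $\rho E$, and $\mu=1$ at distance more than $2\rho$ from $\rho E$.

\medskip

\noindent2. {\em Unique ergodicity.} Let $\mu_j$ be built in the same way from the levels $k\le j$. It is periodic, and it agrees with $\mu$ outside $\{{\rm dist}(x_2,\rho P_{j+1}\Z)\le2\rho\}$. Let $F$ be a bounded continuous function on $\mathcal C^0(B(0,r))$. The function $x\mapsto F(\mu(x+\cdot))$ agrees with a periodic function outside a periodic set whose density tends to $0$ as $j\to\infty$. Its averages over large balls therefore converge to a constant, uniformly in the centre. This constant is the integral of $F$ against any invariant probability measure on the hull. As such functions $F$ determine the measure, $\mu$ is uniquely ergodic.

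\medskip

\noindent3. {\em Repetitivity.} If $k\le k'$, the residue of $L_{k'}$ modulo $P_k$ is $\min(4^{k'},P_k)/3$, which lies in $[L_k,P_k/3]$. Since $Z_{k'}\subset Z_k$, a segment of level $k$ is either contained in a given segment of level $k'$, or at distance at least $2P_k/3$ from it. A segment of level $k$ with $x_2\notin P_{k+1}\Z$ is maximal for inclusion. So there is a maximal segment of level $k$ within distance $CP_k$ of every point.

Let $B$ be a ball of radius $r\ge1$, and let $m$ be the least integer with $4^m\ge10r$. Call a level {\em coarse} if $P_k\ge4^{m+1}$. The union of the other levels is $4^m\Z^N$-periodic. Two coarse segments meeting the same ball of radius $r$ are nested. Hence the trace of the coarse levels on such a ball is either empty or the trace of one maximal segment.

Given $y\in\R^N$, we look for a translation in $4^m\Z^N$ which brings $B$ within distance $CP_{m+1}$ of $y$ and preserves this trace. If the trace is empty, it suffices to move $B$ away from the hyperplanes $\{x_2\in4^{m+1}\Z\}$.

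Otherwise $B$ meets a maximal coarse segment $I$, of level $k$ say. Choose near $y$ a maximal segment $I'$ of level $\min(k,m+1)$, which is also coarse. The initial points of $I$ and $I'$ are congruent modulo $4^m\Z^N$, and so are their final points. If $k\le m+1$, we translate $I$ onto $I'$. If $k>m+1$ and the $x_1$-range of $B$ contains the abscissa of an end of $I$, we translate this end to the corresponding end of $I'$. In the remaining case, we map the line of $I$ to the line of $I'$, and the $x_1$-range of $B$ into that of $I'$. This is possible because $L_{m+1}\ge4^m+2r$.

Thus $E\cap B$ reappears within distance $CP_{m+1}=O(r(\ln r)^\alpha)$ of $y$. As $\chi$ in $B(x,r)$ is determined by $E\cap B(x,r+2)$, we get $R^=(r)=O(r(\ln r)^\alpha)$.

\medskip

\noindent4. {\em The speeds.} Let $a_n:=s_{2^{n+1}}$ and $b_n:=a_n+L_{2^{n+1}}$. Then $P_{2^n}\le a_n\le2P_{2^n}$, so $b_n/a_n\to\infty$, and $[a_n,b_n]e_1\subset E$. Lemma \ref{lem:two} gives $w^*(e_1)\ge2\sqrt{2-\nu_N/\rho^2}$.

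Let $E'\subset\R$ be the projection of $E$ on the first axis. Take a smooth function $\theta$ with $\theta(0)=0$ and $0\le\theta'\le1$, such that $\theta'=0$ within distance $2$ of $E'$ and $\theta'=1$ at distance more than $4$ from $E'$. We can do so with $|\theta''|\le C$, an absolute constant. The levels $k>2^n$ do not meet $\{0<x_1<a_n\}$, and $P_k\le a_n$ for $k\le2^n$. Hence
$$a_n-\theta(a_n)\le8+\sum_{k\le2^n}(L_k+8)\frac{2a_n}{P_k}\le8+\frac{C_\alpha}Aa_n,\qquad C_\alpha:=6\sum_{k\ge1}k^{-\alpha}.$$
The function $\Psi(x)=\rho\,\theta(x_1/\rho)$ has zero gradient where $\mu>1$. So $|\nabla\Psi|^2-\Delta\Psi+\mu\le2+C/\rho$, and Lemma \ref{lem:two} gives $w_*(e_1)\le(2+C/\rho)/(1-C_\alpha/A)$. It remains to take $A$ and $\rho$ large. \hfill$\Box$

\section{The case $\alpha>\alpha_N$}\label{sec:sharp}

We construct a function whose Lipschitz constant and whose slope along the first axis are both close to $1$, but whose gradient is definitely smaller on well spread balls of all sizes. These balls will be the favourable regions. In this section, $C$ denotes constants depending only on $N$, and we write $x=(s,y)\in\R\times\R^{N-1}$.

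\subsection{Construction of the correctors}

Fix $0<\beta<1/\alpha_N$. The dimension enters through the next lemma. For $N\ge3$, its proof uses a Cantor-type set similar to the one in Whitney's example \cite{Whitney}.

\begin{lem}\label{lem:curve}
For all large $K$, there are an integer $n\in[K^{\beta-1},K]$ and a map $\Gamma:\{0,\dots,n-1\}\to[0,\sqrt K]^{N-1}$ such that $|\Gamma(j)-\Gamma(j')|\ge\sqrt{|j-j'|}$.
\end{lem}

\noindent{\bf Proof.} If $N=1$, then $\beta<1$ and we take $n=1$. If $N=2$, then $\beta<3/2$ and we take $n=\lfloor\sqrt K\rfloor$ and $\Gamma(j)=j$.

If $N\ge3$, then $\beta<2$. Fix an integer $b\ge2$ with $\ln b/\ln(2b)>\beta-1$. Let $m$ be the largest integer such that $(2b)^{m+1}\le\sqrt K$, and let $n=b^{2m}$. Then $K^{\beta-1}\le n\le K$ for large $K$. Let $\pi$ be a bijection from $\{0,\dots,b^2-1\}$ onto $\{0,\dots,b-1\}^2\subset\R^2\subset\R^{N-1}$. For $j=\sum_{i<m}j_ib^{2i}$ written in base $b^2$, put
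$$\Gamma(j):=\sum_{0\le i<m}(2b)^{i+1}\pi(j_i)\in[0,\sqrt K]^{N-1}.$$
If $i$ is the highest position at which $j$ and $j'$ differ, then $|j-j'|<b^{2i+2}$, whereas
$$|\Gamma(j)-\Gamma(j')|\ge(2b)^{i+1}-(b-1)\sum_{l=1}^{i}(2b)^l\ge\tfrac12(2b)^{i+1}\ge b^{i+1}.$$
\hfill$\Box$

\begin{lem}\label{lem:corr}
Let $K$ be large, and let $J\ge1$ be an integer with $\e:=36JK^{-\beta}\le1$. There are a Lipschitz function $\phi$ and a countable union of balls $\D$ such that
$$|\phi|\le CK2^J\qquad\hbox{and}\qquad|e_1+\nabla\phi|\le1+\e-\tfrac14\1_{\D}\quad\hbox{a.e.}$$
Moreover, for each integer $0\le i<J$, every ball of radius $CJK2^i$ contains a ball of radius $2^i$ included in $\D$.
\end{lem}

\noindent{\bf Proof.} Let $\mathcal P$ be the class of functions $g:\R^N\to\R\cup\{-\infty\}$ such that
\begin{equation}\label{eq:class}
g(s',y')\ge g(s,y)-\frac{|y'-y|^2}{4(s'-s)}\quad\hbox{whenever }s'>s .
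\end{equation}
These functions are nondecreasing in $s$. The class is stable under translations, addition of constants, suprema and convex combinations. It is also stable under $g\mapsto\sigma Mg(s/\sigma,y/(\sigma\sqrt M))$ for $\sigma,M>0$. By the Cauchy-Schwarz inequality, it contains the function $h$ equal to $-(1+|y|^2)/(4s)$ for $s>0$ and to $-\infty$ for $s\le0$.

\medskip

\noindent1. {\em One scale.} Take $n$ and $\Gamma$ from Lemma \ref{lem:curve}. For $j\in\Z$ and $l\in\Z^{N-1}$, set
$$z_{j,l}:=(jK,y_{j,l}),\qquad y_{j,l}:=5\sqrt K\,\Gamma(j\bmod n)+10Kl .$$
If $(j,l)\ne(j',l')$ and $\lfloor j/n\rfloor=\lfloor j'/n\rfloor$, then
\begin{equation}\label{eq:sep}
|y_{j,l}-y_{j',l'}|\ge5\sqrt d,\qquad d:=\max(1,|j-j'|K).
\end{equation}
For $l=l'$, this is Lemma \ref{lem:curve}. For $l\ne l'$, the distance is at least $5K$, and $d\le K^2$. Define
$$g(x):=\sup_{j,l}\big(\lfloor j/n\rfloor+h(x-z_{j,l})\big)\in\mathcal P .$$
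Then $s/(nK)-CK\le g\le s/(nK)$. The lower bound is obtained by choosing $(j,l)$ with $K\le s-jK\le2K$ and $|y-y_{j,l}|\le CK$.

We claim that in the ball $B(z_{j,l}+2e_1,1)$ the supremum is attained at $(j,l)$. The corresponding term is at least $\lfloor j/n\rfloor-1/2$ there. The terms with $j'>j$ equal $-\infty$, since $K>3$. Those with $\lfloor j'/n\rfloor<\lfloor j/n\rfloor$ are at most $\lfloor j/n\rfloor-1$. For the other terms, (\ref{eq:sep}) gives $|y-y_{j',l'}|\ge4\sqrt d$, while $s-j'K\le4d$. So they too are at most $\lfloor j/n\rfloor-1$, and the claim holds. Consequently, $\partial_sg\ge1/36$ in each of these balls.

\medskip

\noindent2. {\em $J$ scales.} Put $M=36J$ and $\e'=M/(nK)\le\e$, and define
$$g_i(s,y):=2^iM\,g\big(2^{-i}s,2^{-i}M^{-1/2}y\big),\qquad G:=\frac1J\sum_{0\le i<J}g_i .$$
Then $G\in\mathcal P$ and $\e's-CK2^J\le G\le\e's$. The change of variables defining $g_i$ turns the balls of Step 1 into ellipsoids in which $\partial_sg_i\ge J$. Each ellipsoid contains a concentric ball of radius $2^i$. Let $\D$ be the union of these balls for $0\le i<J$. It has the last property of the lemma. As every $g_i$ is nondecreasing in $s$, the function $G-s$ is nondecreasing in $s$ inside each ball of $\D$.

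\medskip

\noindent3. {\em Truncation.} Let $\widetilde G(s,y):=\sup_{\sigma\ge0}\big(G(s+\sigma,y)-\sigma\big)$. Then $\widetilde G\in\mathcal P$, and $G\le\widetilde G\le\e's$ because $\e'\le1$. The function
$$\widetilde G(s,y)-s=\sup_{s'\ge s}\big(G(s',y)-s'\big)$$
is nonincreasing in $s$, and it is independent of $s$ inside each ball of $\D$. So $\widetilde G$ is $1$-Lipschitz in $s$. Taking $s'-s=|y'-y|/2$ in (\ref{eq:class}) shows that it is also $1$-Lipschitz in $y$.

At a point of differentiability, we apply (\ref{eq:class}) in the direction $(1,-2\nabla_y\widetilde G)$ and obtain $|\nabla_y\widetilde G|^2\le\partial_s\widetilde G$. Write $a=\partial_s\widetilde G\in[0,1]$. Almost everywhere,
$$\big|e_1-\tfrac12\nabla\widetilde G\big|^2\le(1-a/2)^2+a/4\le1-a/2,$$
and $a=1$ almost everywhere in $\D$. Since $1/\sqrt2<3/4$, the function $\phi:=(\e's-\widetilde G)/2$ has the required properties. \hfill$\Box$

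\subsection{Superposition of the scales}

\begin{prop}\label{prop:psi}
Let $\alpha>\alpha_N$, $\delta=2^{-N-5}$ and $0<\eta<\delta$. There is a $(1+\eta)$-Lipschitz function $\psi$ such that $\psi(0)=0$ and:
\begin{enumerate}
\item $\psi(se_1)\ge(1-\eta)s$ for all $s\ge0$;
\item for each large integer $k$, every ball of radius $Ck^\alpha2^k$ contains a ball of radius $2^{k-1}$ in which $\psi$ is $(1-\delta)$-Lipschitz.
\end{enumerate}
\end{prop}

The correctors are added from large scales to small ones. Each is adapted to the slowly varying slope produced by the previous ones.

\medskip

\noindent{\bf Proof.} 1. {\em Parameters.} Choose $\alpha'\in(\alpha_N,\alpha)$, $\beta\in(1/\alpha',1/\alpha_N)$ and $0<\gamma<\min(1,\alpha-\alpha')$. Starting from a large integer $k_0$, define
$$J_i=\lceil k_i^\gamma\rceil,\qquad k_{i+1}=k_i+J_i,\qquad K_i=k_i^{\alpha'},\qquad\e_i=36J_iK_i^{-\beta}.$$
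Since $k_{i+1}\le2k_i$, the sum $\sum_i\e_i$ is at most a fixed multiple of $\sum_{k\ge k_0}k^{-\alpha'\beta}$. It therefore tends to $0$ as $k_0\to\infty$.

Let $|q|\le2$. Take the function of Lemma \ref{lem:corr} for $(K_i,J_i)$ and rescale it to $2^{k_i}\phi(2^{-k_i}\cdot)$. Then rotate $e_1$ to the direction of $q$ (arbitrarily if $q=0$), and multiply by $|q|$. We obtain $\phi_{i,q}$ and $\D_{i,q}$ such that
$$|\phi_{i,q}|\le A_i:=CJ_iK_i2^{k_{i+1}},\qquad|q+\nabla\phi_{i,q}|\le|q|\big(1+\e_i-\tfrac14\1_{\D_{i,q}}\big).$$
For $k_i\le k<k_{i+1}$, every ball of radius $r_k:=CJ_iK_i2^k$ contains a ball of radius $2^k$ included in $\D_{i,q}$. With the same constant in $A_i$ and $r_k$, we have $r_k\le A_i$. Also $J_iK_i\le2k^\alpha$.

Put $\rho_i=2^{k_{i+2}-2}$ and $\sigma_i=\sqrt{A_i\rho_i}$. If $k_0$ is large, then for all $i$
\begin{equation}\label{eq:scales}
\frac{A_i}{\sigma_i}=\frac{\sigma_i}{\rho_i}=\big(4CJ_iK_i2^{-J_{i+1}}\big)^{1/2}\le\e_i .
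\end{equation}

\noindent2. {\em One step.} Fix $i$. The functions $\chi_m(x)=\prod_{l=1}^N(1-|x_l/\sigma_i-m_l|)_+$, $m\in\Z^N$, form a partition of unity. Given a $2$-Lipschitz function $\varphi$, let $\bar\varphi$ be its convolution with a standard mollifier supported in $B(0,\rho_i)$. Set
$$q_m:=\nabla\bar\varphi(\sigma_im),\qquad T_i\varphi:=\bar\varphi+\sum_m\chi_m\phi_{i,q_m}.$$
The difference $T_i\varphi-\varphi$ is bounded, and
$$\nabla T_i\varphi=\sum_m\chi_m(q_m+\nabla\phi_{i,q_m})+\sum_m\chi_m(\nabla\bar\varphi-q_m)+\sum_m\phi_{i,q_m}\nabla\chi_m .$$
On the support of $\chi_m$, we have $|\nabla\bar\varphi-q_m|\le C\sigma_i/\rho_i$. The last sum is at most $CA_i/\sigma_i$. By (\ref{eq:scales}),
\begin{equation}\label{eq:step}
|\nabla T_i\varphi|\le|\nabla\bar\varphi|\Big(1-\frac14\sum_m\chi_m\1_{\D_{i,q_m}}\Big)+C\e_i\quad\hbox{a.e.}
\end{equation}
This has two consequences.

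(a) If $\varphi$ is $\Lambda$-Lipschitz in $B(z,r)$, with $r>\rho_i$, then $T_i\varphi$ is $(\Lambda+C\e_i)$-Lipschitz in $B(z,r-\rho_i)$. The same holds with both balls replaced by $\R^N$.

(b) If $\varphi$ is $\Lambda$-Lipschitz in $\R^N$ with $1\le\Lambda\le2$, and if $k_i\le k<k_{i+1}$, then every ball $B(z,r_k)$ contains a ball of radius $2^k$ in which $T_i\varphi$ is $(\Lambda-2^{-N-3}+C\e_i)$-Lipschitz.

To see (b), choose $m$ with $\chi_m(z)\ge2^{-N}$. Since $r_k\le\e_i\sigma_i$, we have $\chi_m\ge2^{-N-1}$ in $B(z,r_k)$. We then apply (\ref{eq:step}) in a ball of radius $2^k$ included in $B(z,r_k)\cap\D_{i,q_m}$.

\medskip

\noindent3. {\em Iteration.} Take $k_0$ so large that $C\sum_i\e_i\le\eta$. Starting from the linear function $x_1$, define
$$\psi_n:=\frac12\big(T_0T_2\cdots T_{2n}\,x_1+T_1T_3\cdots T_{2n+1}\,x_1\big).$$
By (a), all the functions which appear in these compositions are $(1+\eta)$-Lipschitz.

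Let $i\le2n+1$ and $k_i\le k<k_{i+1}$, and consider a ball given by (b) when $T_i$ is applied. The operators applied afterwards reduce its radius by at most $\rho_{i-2}+\rho_{i-4}+\dots\le2^{k_i-1}$. By (a), one of the two compositions is $(1+\eta-2^{-N-3})$-Lipschitz in the concentric ball of radius $2^{k-1}$. There, the Lipschitz constant of $\psi_n$ is at most $1+\eta-2^{-N-4}\le1-\delta$. So $\psi_n$ has property 2 for $k_0\le k<k_{2n+2}$.

Since $\psi_n-x_1$ is bounded, the function $s\mapsto\psi_n(se_1)-(1-\eta)s$ attains its minimum over $[0,\infty)$ at some $s_n$. The functions $\psi_n(s_ne_1+\cdot)-\psi_n(s_ne_1)$ have property 1. A subsequence converges locally uniformly, and both properties pass to the limit. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:sharp}}

Take $\psi$, $\delta$ and $\eta$ as in Proposition \ref{prop:psi}. Let $a_n=(2n)!$ and $b_n=(2n+1)!$ for $n\ge1$. Let $\Theta$ be the Lipschitz function with $\Theta(0)=0$ whose derivative is $0$ on the intervals $[a_n,b_n]$ and $1$ elsewhere. Let $\Psi$ be a mollification of $\Theta\circ\psi$ at a fixed scale, so large that $|\Delta\Psi|\le\eta$. Then $|\nabla\Psi|\le1+\eta$, and $\Psi-\Theta\circ\psi$ is bounded.

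Choose a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1-\delta]$ and to $0$ on $[1-\delta/2,\infty)$. The medium is
$$\mu:=1+\frac\delta2\,\zeta(|\nabla\Psi|).$$
It is smooth, with bounded derivatives. By property 2, for large $k$ every ball of radius $Ck^\alpha2^k$ contains a ball of radius $2^{k-2}$ in which $\mu$ takes its maximal value $1+\delta/2$. Hence $R_0(r)=O(r(\ln r)^\alpha)$.

Within distance $a_n/2$ of the segment $[3a_n,b_n/3]e_1$, property 1 and the Lipschitz bound give $a_n\le\psi\le b_n$, so $\Theta\circ\psi$ is constant there. Part 2 of Lemma \ref{lem:two} thus applies with $\bar\mu=1+\delta/2$ and $\rho$ arbitrarily large. We get
$$w^*(e_1)=2\sqrt{1+\delta/2}.$$

Where $\mu>1$, we have $|\nabla\Psi|\le1-\delta/2$ and so $|\nabla\Psi|^2+\mu\le2$. It follows that $|\nabla\Psi|^2-\Delta\Psi+\mu\le1+(1+\eta)^2+\eta$ in $\R^N$. Moreover $\Theta(\psi(a_ne_1))\ge(1-\eta)a_n-b_{n-1}$, and $b_{n-1}/a_n\to0$. Part 1 of Lemma \ref{lem:two} gives
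$$w_*(e_1)\le\frac{1+(1+\eta)^2+\eta}{1-\eta}.$$
The right-hand side tends to $2$ as $\eta\to0$, while $\delta$ depends only on $N$. For small $\eta$, we conclude that $w_*(e_1)<w^*(e_1)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AW}
D.G. Aronson and H.F. Weinberger.
\newblock Multidimensional nonlinear diffusion arising in population genetics.
\newblock {\em Adv. Math.}, 30:33--76, 1978.

\bibitem{BHN}
H. Berestycki, F. Hamel and G. Nadin.
\newblock Asymptotic spreading in heterogeneous diffusive excitable media.
\newblock {\em J. Funct. Anal.}, 255:2146--2189, 2008.

\bibitem{BN1}
H. Berestycki and G. Nadin.
\newblock Spreading speeds for one-dimensional monostable reaction-diffusion equations.
\newblock {\em J. Math. Phys.}, 53:115619, 2012.

\bibitem{BN2}
H. Berestycki and G. Nadin.
\newblock Asymptotic spreading for general heterogeneous Fisher-KPP type equations.
\newblock {\em Mem. Amer. Math. Soc.}, 280(1381), 2022.

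\bibitem{Fitz}
S. Fitzpatrick.
\newblock Differentiation of real-valued functions and continuity of metric projections.
\newblock {\em Proc. Amer. Math. Soc.}, 91:544--548, 1984.

\bibitem{GF}
M. Freidlin and J. G\"artner.
\newblock On the propagation of concentration waves in periodic and random media.
\newblock {\em Sov. Math. Dokl.}, 20:1282--1286, 1979.

\bibitem{GGN}
J. Garnier, T. Giletti and G. Nadin.
\newblock Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media.
\newblock {\em J. Dynam. Differential Equations}, 24:521--538, 2012.

\bibitem{HM}
O. H\"aggstr\"om and R. Meester.
\newblock Asymptotic shapes for stationary first passage percolation.
\newblock {\em Ann. Probab.}, 23:1511--1522, 1995.

\bibitem{LP}
J.C. Lagarias and P.A.B. Pleasants.
\newblock Repetitive Delone sets and quasicrystals.
\newblock {\em Ergodic Theory Dynam. Systems}, 23:831--867, 2003.

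\bibitem{LS}
P.-L. Lions and P.E. Souganidis.
\newblock Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media.
\newblock {\em Comm. Partial Differential Equations}, 30:335--375, 2005.

\bibitem{Oxtoby}
J.C. Oxtoby.
\newblock Ergodic sets.
\newblock {\em Bull. Amer. Math. Soc.}, 58:116--136, 1952.

\bibitem{Rossi}
L. Rossi.
\newblock The Freidlin-G\"artner formula for general reaction terms.
\newblock {\em Adv. Math.}, 317:267--298, 2017.

\bibitem{Sznitman}
A.-S. Sznitman.
\newblock {\em Brownian Motion, Obstacles and Random Media}.
\newblock Springer, 1998.

\bibitem{Weinberger}
H.F. Weinberger.
\newblock On spreading speeds and traveling waves for growth and migration models in a periodic habitat.
\newblock {\em J. Math. Biol.}, 45:511--548, 2002.

\bibitem{Whitney}
H. Whitney.
\newblock A function not constant on a connected set of critical points.
\newblock {\em Duke Math. J.}, 1:514--517, 1935.

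\bibitem{Zlatos}
A. Zlato\v{s}.
\newblock Homogenization for time-periodic KPP reactions.
\newblock {\em Nonlinearity}, 36:1918--1927, 2023.

\end{thebibliography}
\end{document}
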